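\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
\newcommand{\dd}{\mathbf d}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbf P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Frc}{\mathrm{Frc}}
\newcommand{\Blk}{\mathrm{Blk}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Corrected Iterations without Trunks or Absoluteness}

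\bigskip
{\small\bf Abstract}
\end{center}
\begin{quote}\small
Horowitz and Shelah showed that $(<\lambda)$-support iterations of certain definable $\lambda^+$-c.c.\ forcing notions can be corrected so that subiterations become complete subforcings. Their forcing notions have trunks and absolute definitions. We remove both assumptions. For finite support we also remove all restrictions on the complexity of the definitions: the corrected form of the Judah--Shelah theorem on Suslin ccc forcing holds for every definable ccc forcing. For uncountable $\lambda=\lambda^{<\lambda}$, this last step is impossible if $0^\sharp$ does not exist.
\end{quote}

\section*{0. Introduction}

The generic sequence of an iteration of Suslin ccc forcing can be thinned out at will:

\textbf{Theorem A ([JuSh:292]):} In a finite support iteration of Suslin ccc forcing notions coded in $V$, the generics with indices in any set $U\in V$ are generic for the iteration of the same definitions along $U$.

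The proof relies on the absoluteness of maximal antichains, which is not available in general. Shelah [Sh:1126] found a substitute for the forcing used in [Sh:945]. One iterates along a much larger index set, and keeps only the complete subforcing generated by the original generics. Horowitz and Shelah [HwSh:1204] extended this to $(<\lambda)$-support iterations along \emph{templates}. These are well-founded partial orders in which each point $t$ carries a definition of a forcing notion and a memory $u_t$ of earlier points. A \emph{correction} assigns to each template a $\lambda^+$-c.c.\ forcing, generated by names $\eta_t$, with two properties (see Definition 1.10):

a. Embeddings of templates induce complete embeddings.

b. $\eta_t$ is generic for the $t$-th definition, interpreted in some extension of $V[\eta_s:s\in u_t]$.

The theorem of [HwSh:1204] (Theorem B and Conclusions 2.26, 3.12 there) produces a correction for templates up to a prescribed size, under four groups of assumptions:

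1. Conditions have trunks, subject to a list of axioms. For instance, a few conditions with the same trunk have a weakest common extension, given by a $\lambda$-Borel function.

2. The definitions are absolute.

3. The definitions are first order over a structure of hereditarily small sets.

4. The iterands are strategically complete and satisfy a strong chain condition, so that all their iterations are $\lambda^+$-c.c.

Trunks and absoluteness are also assumed in the recent homogeneous iterations of [Sh:1257]. Our first result removes (1) and (2), and keeps from (4) only the chain condition of the iterations. Call a definition \emph{bounded} if it is first order over $H(\kappa)$ for some fixed $\kappa$ (Definition 1.2).

\textbf{Theorem B:} Let $\lambda$ be regular, and let $\PP$ be a set of bounded definitions whose $(<\lambda)$-support iterations along templates are $\lambda^+$-c.c. Then $\PP$ has a canonical correction, defined for all templates at once. Each corrected forcing is a complete subforcing of an iteration of definitions from $\PP$. If the iterands are $(<\lambda)$-strategically complete, so is the correction.

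The natural question is then whether (3) can be removed too, so that any formula of set theory may serve as a definition. For $\lambda=\aleph_0$ it can.

\textbf{Theorem C:} Let $\lambda=\aleph_0$, and let $\PP$ be a set of definitions, of any complexity, each of which yields a ccc forcing in every ccc extension.

A) If the definitions have parameters only from $V$, then $\PP$ has a correction for well-ordered templates. It is obtained from ordinary finite support iterations by inserting auxiliary ccc iterands.

B) If the definitions always yield productively ccc (for example, Knaster) forcing notions, then $\PP$ has a correction for all templates. Here the definitions may also use earlier generics as parameters.

Thus, after correction, Theorem A holds with ``definable'' in place of ``Suslin''. In particular, definitions in $\mathbf L(\mathbb R)$, for which [HwSh:1204] uses large cardinals, are covered in ZFC. For uncountable $\lambda$ the answer is different.

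\textbf{Theorem D:} Suppose that $\lambda=\lambda^{<\lambda}>\aleph_0$ and $0^\sharp$ does not exist. There is a definition, evaluated in $\mathbf L(H(\lambda^+))$, all of whose iterations are $(<\lambda)$-strategically complete and $\lambda^+$-c.c., but which has no strategically complete correction, even for well-ordered templates.

Theorem B is proved in Sections 1--3. Three ideas in its proof come from [Sh:1126] and [HwSh:1204]: adding independent components to a template, counting their back-and-forth types, and viewing an existentially closed template over a smaller base (compare [HwSh:1204, 3.6--3.11], and the alternative proof for one forcing in [Sh:1126, \S4A]). We replace their analysis of conditions through trunks by a composition argument in the style of Feferman and Vaught [FeVa], applied to the forcing relation. Our correction need not coincide with theirs.

Theorem C is proved in Section 4. It uses homogeneous algebras built by amalgamation, a method going back to [Sh:176], and a closing-off argument of the kind used for maximality principles [Ha]. Theorem D is proved in Section 5.

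\textbf{Notation and conventions E:} $\lambda$ is an infinite regular cardinal. We fix a cardinal $X\geq\lambda$ and code all generic objects by subsets of $X$. Contrary to [HwSh:1204], $q\leq p$ means that $q$ is stronger. Algebras, subalgebras and embeddings are always complete Boolean algebras, complete subalgebras and complete embeddings, and we identify a forcing with its completion when convenient. We write $\bA\lessdot\bB$ for a subalgebra, $\pi_\bA(b)$ for the least element of $\bA$ above $b$, and $\langle S\rangle$ for the subalgebra generated by $S$. An \emph{$X$-name} in $\bB$ is a function $X\to\bB$. A forcing is $(<\lambda)$-strategically complete if, for each $\gamma<\lambda$ and below each condition, the player who moves first in every round has a strategy to keep a descending play going for $\gamma$ rounds.

\section*{1. Basic definitions and facts}

\subsection*{Definitions and rules}

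\textbf{Definition 1.1:} For a set $Y$, let $\bL(Y)$ be the set of propositional formulas built from the variables $(s,x)\in Y\times X$ by negations and conjunctions of length $\leq\lambda$. Given $X$-names $(\eta_s:s\in Y)$ in a $\lambda^+$-c.c.\ algebra, evaluate $(s,x)$ as $\eta_s(x)$. A formula is \emph{positive} if its value is nonzero. The \emph{law} of the family is its set of positive formulas.

By the chain condition, the values of formulas make up the subalgebra generated by the family. So two families have the same law iff they are matched by an isomorphism of the subalgebras they generate. We often identify a formula with its value.

\textbf{Definition 1.2:} A) A \emph{definition} $\dd$ consists of an ordinal $\ell_\dd$ and a formula of set theory, which may use a parameter from $V$ and a predicate for $V$. In every $\lambda^+$-c.c.\ extension, and for every $\ell_\dd$-sequence $\bar z$ of subsets of $X$, the formula must define a $\lambda^+$-c.c.\ forcing $\bQ_{\dd,\bar z}$ and a $\bQ_{\dd,\bar z}$-name $\eta$ for a subset of $X$. A set of definitions is given by one formula and a set of parameters.

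B) $\dd$ is \emph{bounded} if, for some regular $\kappa>X,\ell_\dd,\lambda^+$, the conditions of $\bQ_{\dd,\bar z}$, their order and the relation ``$q\Vdash x\in\eta$'' are given by fixed first order formulas over the structure $(H(\kappa),\in,R)$ of the extension. The parameters are $\bar z$ and a fixed member of $H(\kappa)^V$. The predicate $R$ is the set of bounded $y\subseteq\kappa$ such that $V[y]\models\psi(y)$, for a fixed formula $\psi$ as in (A).

Remark: A formula that is intended for only some extensions may be given the trivial forcing wherever it fails to define a $\lambda^+$-c.c.\ one. The predicate $R$ accommodates absolute notions of any complexity, such as the $\lambda$-Borel functions of [HwSh:1204].

\textbf{Definition 1.3:} A \emph{rule} $\dd$ is a definable, isomorphism invariant operation of the following kind. To a $\lambda^+$-c.c.\ algebra $\bB$ and an $\ell_\dd$-sequence $\bar z$ of $X$-names in $\bB$, it assigns a $\lambda^+$-c.c.\ algebra $\dd(\bB,\bar z)\gtrdot\bB$ and an $X$-name $\eta$ that generates it over $\bB$.

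We regard a definition as the rule $\dd(\bB,\bar z)=\langle\bB,\eta\rangle\lessdot\bB*\dot\bQ_{\dd,\bar z}$. When $\eta$ determines the generic filter, as in [HwSh:1204], this is the whole two-step iteration.

\textbf{Definition 1.4:} Let $\mu=\mu^\lambda\geq X$, and call a set \emph{small} if its size is at most $\mu$. In a $\lambda^+$-c.c.\ algebra, small sets generate small subalgebras.

A) Let $f$ be an isomorphism between small subalgebras of $\bB$ and $\bB'$. Every such $f$ is \emph{$0$-elementary}. It is \emph{$(n+1)$-elementary} if each small subset of $\bB$ lies in the domain of an $n$-elementary extension of $f$, and each small subset of $\bB'$ lies in the range of one.

B) A rule $\dd$ is \emph{local} if the following holds for some $n$ and some such $\mu\geq|\ell_\dd|$. If $f:\bA\to\bA'$ is $n$-elementary and $\bar z$ consists of names in $\bA$, then $f$ extends to an isomorphism, sending $\eta$ to $\eta$, from $\langle\bA,\eta\rangle\lessdot\dd(\bB,\bar z)$ onto $\langle\bA',\eta\rangle\lessdot\dd(\bB',f(\bar z))$.

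Restrictions of $n$-elementary maps are $n$-elementary, also with respect to a smaller $\mu$. As a formula has at most $\lambda$ variables, locality persists when $\mu$ is increased.

\textbf{Claim 1.5:} Bounded definitions are local.

\textbf{Proof:} Take $\mu\geq\kappa$. Every name for a member of $H(\kappa)$ is equivalent to a name over a small subalgebra. For each first order formula $\sigma$ about $(H(\kappa),\in,R)$ there is $n$ such that
\[
b\Vdash_\bB\sigma(\bar\tau)\iff f(b)\Vdash_{\bB'}\sigma(f(\bar\tau))
\]
whenever $f:\bA\to\bA'$ is $n$-elementary, $b\in\bA$, and $\bar\tau$ are $\bA$-names for members of $H(\kappa)$. This follows by induction on $\sigma$. Atomic truth values are computed in $\bA$, and conjunctions are immediate. A negation quantifies over conditions below $b$, and an existential quantifier ranges over names, so each increases $n$ by one.

Now consider a formula $\varphi$ in elements of $\bA$ and values of $\eta$. Replacing the former by their truth values gives an $\bA$-name $\tau$ for a formula about $\eta$. The value of $\varphi$ is $0$ iff $\bB$ forces that $\bQ_{\dd,\bar z}$ forces $\tau$ to be false. It remains to see that the last statement is first order over $(H(\kappa),\in,R)$.

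Each element of the completion of $\bQ_{\dd,\bar z}$ is the join of a set $A$ of at most $\lambda$ conditions. The relation $q\leq\bigvee A$ says that $A$ is predense below $q$, and so it is first order. Hence we can say that there is an assignment of such sets to the subformulas of $\tau$ which is correct on variables, respects negations and conjunctions, and assigns $\emptyset$ to $\tau$. $\square$

\subsection*{Templates and their iterations}

Let $\PP$ be a set of rules.

\textbf{Definition 1.6:} A \emph{template} $\mm$ consists of a well-founded partial order $L=L_\mm$ and, for each $t\in L$, a rule $\dd_t\in\PP$, a memory $u_t\subseteq L_{<t}$, and an $\ell_{\dd_t}$-sequence $\bar w_t$ of members of $u_t$ (the weak memory).

We write $\mm\subseteq\nn$ if $L_\mm$ is an induced suborder of $L_\nn$, each $t\in L_\mm$ has the same $\dd_t$ and $\bar w_t$ in both, and $u^\mm_t=u^\nn_t\cap L_\mm$. Thus every $U\subseteq L_\nn$ closed under weak memory gives a subtemplate $\nn\rest U$. An embedding of templates is an isomorphism onto a subtemplate.

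Remark: In [HwSh:1204] a memory may contain only some coordinates of a generic. To allow this, take $u_t$ to be a set of variables. The proofs are the same.

\textbf{Definition 1.7:} For initial segments $K\subseteq L$ we define $\bP_K$ and names $\eta_s$ $(s\in K)$ by recursion on the rank of $K$. Write $\bB[Y]$ for the subalgebra generated by $(\eta_s:s\in Y)$. Let $\dot\bQ_s$ be the $\bB[u_s]$-name for the quotient of $\dd_s(\bB[u_s],\eta_{\bar w_s})$, and let $\eta_s$ name its generic.

A condition in $\bP_K$ is a function $p$ on $K$ such that each $p(s)$ is a $\bB[u_s]$-name for a nonzero element of $\dot\bQ_s$, and $p(s)=1$ outside a set of size $<\lambda$. We let $q\leq p$ iff $q\rest L_{<s}\Vdash q(s)\leq p(s)$ for all $s\in K$. The completion of $\bP_L$ is $\bB_\mm$. The \emph{law of $Y$ in $\mm$} is the law of $(\eta_s:s\in Y)$ in $\bB_\mm$.

We call $\PP$ \emph{iterable} if all forcing notions arising in this way are $\lambda^+$-c.c. This is assumed in the next two claims.

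\textbf{Claim 1.8:} Let $K\subseteq K'$ be initial segments.

A) $\bP_K\lessdot\bP_{K'}$, and the projection of $p$ is $p\rest K$.

B) If $K'\setminus K=\{t\}$, then $\bP_{K'}$ is dense in $\bP_K*\dot\bQ_t$. Hence $\bB[u_t\cup\{t\}]=\dd_t(\bB[u_t],\eta_{\bar w_t})$. The possible values of $p(t)$ can be identified with the elements of this algebra whose projection to $\bB[u_t]$ is $1$.

C) $q\leq p$ iff $q\leq p(s)$ in $\bB_\mm$ for all $s$. So $p=\bigwedge_sp(s)$, and $\bP_K$ is dense in $\bB[K]$.

D) If each $\bB[u_s]$ forces $\dot\bQ_s$ to be $(<\lambda)$-strategically complete, then all subalgebras of $\bB_\mm$ are $(<\lambda)$-strategically complete.

\textbf{Proof:} If $q\leq p\rest K$ in $\bP_K$, then $q\cup p\rest(K'\setminus K)$ extends $q$ and $p$. This gives (A). For (B), any $\bP_K$-name for a member of $\dot\bQ_t$ is densely often equal to a $\bB[u_t]$-name. By (A) and (B), $q\rest L_{<s}\Vdash q(s)\leq p(s)$ is equivalent to $q\leq p(s)$, which gives (C).

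For (D), start a play in $\dot\bQ_s$ when $s$ enters the support. The complete player uses the $\bB[u_s]$-name for the answer of a winning strategy if the play at $s$ has so far been legal and followed that strategy, and for $1$ otherwise. By induction on $s$, his condition restricted to $L_{<s}$ extends the earlier ones, and so forces the first alternative. In a subalgebra, he keeps an auxiliary play in $\bB_\mm$, projects his moves, and meets each answer with his last auxiliary move. $\square$

For $Z\subseteq L$ put $p^Z=\bigwedge_{s\in Z}p(s)$. The next claim says that a part of the iteration depends only on what it remembers.

\textbf{Claim 1.9:} Suppose that $K$ and $K\cup Z$ are initial segments, $K\cap Z=\emptyset$, $Y\subseteq K$, and $u_s\subseteq Y\cup Z$ for all $s\in Z$.

A) $\pi_{\bB[K]}$ maps $\bB[Y\cup Z]$ into $\bB[Y]$.

B) The law of $Y\cup Z$ is determined by the law of $Y$, the order on $Z$, and $(\dd_s,u_s,\bar w_s:s\in Z)$.

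\textbf{Proof:} For $b\in\bB[K]$ write $\bar b=\pi_{\bB[Y]}(b)$. Note that $b\wedge p^Z$ projects to $b$ in $\bB[K]$. Let $\bE$ be the set of $c\in\bB[K\cup Z]$ such that, for all $b\in\bB[K]$ and all conditions $p$,
\[
b\wedge p^Z\leq c\ \Longrightarrow\ \bar b\wedge p^Z\leq c.
\]
We show by induction on the rank of $Z$ that $\bB[Y\cup Z]\subseteq\bE$. Clearly $\bB[Y]\subseteq\bE$. For $s\in Z$ and $c\in\bB[u_s\cup\{s\}]$, Claim 1.8 gives
\[
b\wedge p^Z\leq c\iff b\wedge p^{Z_{<s}}\leq-\pi_{\bB[u_s]}(p(s)-c).\tag{1}
\]
So $c\in\bE$, by the induction hypothesis for $Z_{<s}$. Also $\bE$ is closed under meets, and hence contains every $p^Z$.

It remains to check complements. Let $c\in\bE$ and $b\wedge p^Z\leq-c$, and suppose that $\bar b\wedge p^Z\wedge c\neq0$. This element is in $\bE$, so it lies above $a\wedge q^Z$ for some condition $q$ and nonzero $a\in\bB[Y]$. Then $a\leq\bar b$, so $a\wedge b\wedge q^Z$ is nonzero. It lies below both $c$ and $b\wedge p^Z$, a contradiction.

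Thus the elements $a\wedge p^Z$ with $0\neq a\in\bB[Y]$ are dense in $\bB[Y\cup Z]$. Projections preserve joins, so (A) follows. By (1), the order on this dense set, and the generators above each of its members, are determined by the laws of $Y$, $Y\cup Z_{<s}$ and $u_s\cup\{s\}$ for $s\in Z$. The last of these is determined by $\dd_s$, $\bar w_s$ and the law of $u_s$. So (B) follows by the same induction. $\square$

\textbf{Definition 1.10:} A \emph{correction} for $\PP$, on a class of templates, assigns to each $\mm$ in the class a $\lambda^+$-c.c.\ algebra $\bB^{cr}_\mm$ generated by $X$-names $(\eta_t:t\in L_\mm)$, such that:

a. For every embedding $f:\mm'\to\mm$, the map $\eta_t\mapsto\eta_{f(t)}$ extends to an embedding $\bB^{cr}_{\mm'}\to\bB^{cr}_\mm$.

b. For each $t\in L_\mm$ there is a $\lambda^+$-c.c.\ algebra $\bC\gtrdot\bB^{cr}_\mm[u_t]$ such that $\bB^{cr}_\mm[u_t\cup\{t\}]$ embeds over $\bB^{cr}_\mm[u_t]$ into $\dd_t(\bC,\eta_{\bar w_t})$, with $\eta_t\mapsto\eta$.

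The correction is \emph{strategically complete} if all the $\bB^{cr}_\mm$ and $\bC$ can be taken $(<\lambda)$-strategically complete.

\section*{2. Stable templates and the corrected iteration}

\textbf{Hypothesis 2.1:} In Sections 2 and 3, $\PP$ is an iterable set of local rules.

\textbf{Definition 2.2:} Let $M=L_\mm$. Suppose that $\mm\subseteq\nn_i$ for $i\in I$, and that the \emph{components} $C_i=L_{\nn_i}\setminus M$ are pairwise disjoint. For $J\subseteq I$, the \emph{amalgam} $\nn_J$ has underlying set $L_J=M\cup\bigcup_{i\in J}C_i$. Points of $C_i$ keep their data from $\nn_i$, and $t\in M$ gets the memory $u_t^\mm\cup\bigcup_{i\in J}u_t^{\nn_i}$. The order extends the given ones. For $r,s$ in different components, $r<s$ iff $r<t<s$ for some $t\in M$.

This order is well-founded: a descending sequence that changed component infinitely often would yield one in $M$. We write $\nn\oplus_\mm\kk$ for the amalgam of two templates, renaming points if necessary.

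The following is proved in Section 3. The point is that $\theta$ does not depend on the number or the sizes of the components.

\textbf{Main claim 2.3:} For each $\mm$ there is an infinite cardinal $\theta$ with the following property. For every family $(\nn_i:i\in I)$ as in 2.2 there is $J_0\subseteq I$ of size $\leq\theta$ such that, whenever $J_0\subseteq J\subseteq I$, the law of $L_J$ is the same in $\nn_J$ and in $\nn_I$.

\textbf{Definition 2.4:} $\nn\supseteq\mm$ is \emph{stable over} $\mm$ if, for every $\kk\supseteq\mm$, the law of $L_\mm$ is the same in $\nn$ and in $\nn\oplus_\mm\kk$.

\textbf{Claim 2.5:} A) Every $\mm$ has a stable extension.

B) All stable extensions of $\mm$ give $L_\mm$ the same law.

C) If $\mm'\subseteq\mm$ and $\nn$ is stable over $\mm$, then $\nn$ is stable over $\mm'$.

\textbf{Proof:} A) Suppose not, and take $\theta$ from 2.3. We can then choose $\kk_\xi\supseteq\mm$ for $\xi<\theta^+$ so that the law of $L_\mm$ changes when $\kk_\xi$ is added to the amalgam of $(\kk_\zeta:\zeta<\xi)$. Apply 2.3 to this family. The set $J_0$ is contained in some $\xi<\theta^+$, so $J=\xi$ and $J=\xi+1$ give the same law, a contradiction.

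B) Compare two stable extensions with their amalgam.

C) For $\kk\supseteq\mm'$ we have $\nn\oplus_{\mm'}\kk=\nn\oplus_\mm(\mm\oplus_{\mm'}\kk)$. So even the law of $L_\mm$ is unchanged. $\square$

\subsection*{The main result}

\textbf{Main conclusion 2.6:} Let $\bB^{cr}_\mm=\bB_\nn[L_\mm]$, where $\nn$ is any stable extension of $\mm$. This is a correction for $\PP$ on the class of all templates. It is strategically complete if the iterands are.

\textbf{Proof:} By 2.5(A) and (B), the algebra and its generators are well defined and depend only on the isomorphism type of $\mm$. If $\mm'\subseteq\mm$, then 2.5(C) gives
\[
\bB^{cr}_{\mm'}=\bB_\nn[L_{\mm'}]\lessdot\bB_\nn[L_\mm]=\bB^{cr}_\mm.
\]
This proves 1.10(a). For 1.10(b), take $\bC=\bB_\nn[u_t^\nn]$ and use 1.8(B). The last assertion follows from 1.8(D). $\square$

Together with Claim 1.5, this proves Theorem B.

Remark: The definitions in [HwSh:1204] are bounded, and they are iterable by Claim 2.10 there. So Theorem B applies to them, and $\bB^{cr}_\mm$ inherits their $(\lambda,D)$-chain condition from $\bB_\nn$. Clause 1.10(b) gives what is called ``somewhat generic'' there: $\eta_t$ meets each antichain of the iterand of $V[\eta_s:s\in u_t]$ that is still maximal in $V^\bC$.

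\section*{3. Proof of the main claim}

Fix $\mm$ and $(\nn_i:i\in I)$ as in 2.2, and write $\bB_J=\bB_{\nn_J}$. Fix $\mu=\mu^\lambda\geq|M|+X$ that witnesses the locality of $\dd_t$ for all $t\in M$. Enumerate $M$ without repetition as $(t_\alpha:\alpha<\gamma)$, so that $t_\alpha<t_\beta$ implies $\alpha<\beta$. Let
\[
\Theta_\alpha=\beth_{\omega\cdot(\alpha+1)}(\mu).
\]
These strong limit cardinals do not depend on the $\nn_i$. We shall see that $\theta=\Theta_\gamma$ is as required.

\subsection*{Simple relations}

Regard the points of $L_I$ as atoms. Let $H_J$ consist of the atoms in $L_J$ and the sets built from them whose transitive closure is small. Thus $\bL(L_J)\subseteq H_J$. An injection $f$ between sets of atoms acts in the obvious way on objects whose atoms lie in $\dom f$.

\textbf{Definition 3.1:} A) A \emph{frame} is a pair $F=(c,J_0)$, where $c$ is a function on $\bigcup_{i\in I}{}^\mu C_i$ and $J_0\subseteq I$. Its size is $|\ran c|+|J_0|$.

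B) An \emph{$F$-move} is a triple $(J,f,J')$ such that:

1. $J$ and $J'$ are subsets of $I$ that include $J_0$.

2. $f$ is a bijection from a small subset of $L_J$ onto a subset of $L_{J'}$, and extends the identity on $M$.

3. Two points of $\dom f\setminus M$ lie in the same component iff their images do.

4. $c(f\circ\bar a)=c(\bar a)$ whenever $\bar a\in{}^\mu(C_i\cap\dom f)$.

C) A \emph{relation} is a family $R=(R_J:J\subseteq I)$, where $R_J\subseteq(H_J)^k$ for a fixed $k$. The frame $F$ \emph{respects} $R$ if $\bar x\in R_J\Leftrightarrow f(\bar x)\in R_{J'}$ for every $F$-move $(J,f,J')$ and every $\bar x$ whose atoms lie in $\dom f$. The relation is \emph{$\alpha$-simple} if some frame of size $<\Theta_\alpha$ respects it.

Inverses of moves are moves, and so are their restrictions to sets including $M$. Any family of frames has a common refinement: take the sequence of the colours and the union of the sets $J_0$.

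\textbf{Claim 3.2:} Let $F$ have size $\leq\theta$, where $\theta\geq2^\mu$. There is a frame $F'$ of size $\leq2^{2^\theta}$ such that, for every $F'$-move $(J,f,J')$ and every small $B\subseteq L_J$, there is an $F$-move $(J,g,J')$ with $f\subseteq g$ and $B\subseteq\dom g$.

\textbf{Proof:} Let $F=(c,J_0)$. The \emph{diagram} of a pair $\bar a,\bar b\in{}^\mu C_i$ records the equalities among its entries, and the colour $c((\bar a^\frown\bar b)\circ\sigma)$ for each $\sigma:\mu\to\mu+\mu$. There are at most $2^\theta$ diagrams. The \emph{kind} of $i$ is the set of diagrams of pairs from $C_i$. Call $i$ \emph{rare} if at most $\mu$ indices have its kind.

Let $J_0'$ consist of $J_0$, all rare indices, and $\mu^+$ indices of each remaining kind. For $\bar a\in{}^\mu C_i$, let $c'(\bar a)$ record the kind of $i$, the index $i$ itself if it is rare, and the set of diagrams of the pairs $(\bar a,\bar b)$ with $\bar b\in{}^\mu C_i$. Put $F'=(c',J_0')$.

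We define $g$ on each component separately. Suppose first that $C_i$ meets $\dom f$. Let $\bar a$ list $C_i\cap\dom f$, and let $\bar b$ list $C_i\cap(B\cup\dom f)$. There is $\bar b'$ such that $(f\circ\bar a,\bar b')$ has the diagram of $(\bar a,\bar b)$. Send $\bar b$ to $\bar b'$.

Now suppose that $C_i$ meets $B$ but not $\dom f$. If $i$ is rare, then $C_i$ is also disjoint from $\ran f$, and we use the identity on $C_i\cap B$. To the other such $i$, of which there are at most $\mu$, assign distinct indices $i'\in J_0'$ of the same kind, with $C_{i'}$ disjoint from $\ran f$. Copy $C_i\cap B$ into $C_{i'}$, preserving its diagram. $\square$

\textbf{Claim 3.3:} Suppose that $R^1,\dots,R^k$ are $\alpha$-simple, and that $R_J$ is defined in $(H_J,\in,R^1_J,\dots,R^k_J)$ by a fixed first order formula with parameters from $H_\emptyset$. Then $R$ is $\alpha$-simple.

\textbf{Proof:} Induct on the formula. For Boolean combinations use common refinements. For an existential quantifier, apply 3.2 to a move or its inverse, taking for $B$ the atoms of a witness. $\square$

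\subsection*{The induction along $M$}

For $\alpha\leq\gamma$ put
\[
L^\alpha=\{s\in L_I:\ t_\beta\leq s\text{ implies }\beta<\alpha\},\qquad
K^\alpha=\bigcup_{\beta<\alpha}(L^\beta\cup\{t_\beta\}).
\]
These are initial segments. We have $K^0=\emptyset$, $K^{\alpha+1}=L^\alpha\cup\{t_\alpha\}$ and $L^\gamma=L_I$. Moreover $K^\alpha\subseteq L^\alpha$, and $L^\alpha\setminus K^\alpha$ is disjoint from $M$. When we work in $\nn_J$, all sets of atoms are understood to be intersected with $L_J$.

The relations ``$r,s$ are in the same component'', ``$r\in u_s$'', ``$s\in K^\alpha$'' and ``$s\in L^\alpha$'' are $0$-simple, with $\alpha$ as a variable. To see this, colour $\bar a$ by the instances of these relations among its entries and the points of $M$. We use them freely when applying 3.3.

Code a condition $q$ by a function, defined on fewer than $\lambda$ points, with $q(s)\in\bL(u_s\cup\{s\})$. By 1.8(B), such a function codes a condition iff
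\[
\psi\wedge q(s)\text{ is positive for all }s\in\dom q\text{ and all positive }\psi\in\bL(u_s).\tag{2}
\]

\textbf{Definition 3.4:} Let $K$ be one of the above segments. $\Pos^K_J$ is the law of $K$ in $\nn_J$. $\Frc^K_J$ is the set of pairs $(q,\varphi)$ such that $q$ codes a condition in the forcing $\bP_K$ of $\nn_J$, the formula $\varphi$ has no variables or lies in $\bL(u_s\cup\{s\})$ for some $s\in K$, and $q\leq\varphi$ in $\bB_J$.

\textbf{Claim 3.5:} If $\Frc^K$ is $\alpha$-simple, so is $\Pos^K$.

\textbf{Proof:} From $\Frc^K$ we can define the conditions, their order (by 1.8(C)), and the way they decide variables. A formula $\varphi\in\bL(K)$ is positive iff there is a small set $S$ of conditions such that:

1. Members of $S$ that are compatible in $\bP_K$ are compatible in $S$, and every maximal antichain of $S$ is predense in $\bP_K$.

2. Each variable of $\varphi$ is decided by a dense subset of $S$.

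3. $\varphi$ is nonzero in the regular open algebra of $S$, when each variable is evaluated as the join of the members of $S$ that force it.

Indeed, (1) and (2) imply that this algebra embeds into $\bB_J$ and evaluates $\varphi$ correctly. By the chain condition, a set satisfying (1) and (2) is obtained from a small elementary submodel that contains $\varphi$ and is closed under $\lambda$-sequences. All three clauses are first order over $H_J$, since subsets of $S$, and functions assigning such subsets to the subformulas of $\varphi$, belong to $H_J$. Now apply 3.3. $\square$

\textbf{Claim 3.6:} For every $\alpha\leq\gamma$, both $\Pos^{K^\alpha}$ and $\Pos^{L^\alpha}$ are $\alpha$-simple.

\textbf{Proof:} We proceed along $K^0\subseteq L^0\subseteq K^1\subseteq\cdots$. The case of $K^0$ is trivial.

\textbf{Limit step.} Let $\alpha$ be a limit. For $\beta<\alpha$ choose a frame of size $<\Theta_\beta$ that respects $\Pos^{K^\beta}$. Their common refinement has size at most $\beth_{\omega\cdot\alpha}(\mu)^\mu<\Theta_\alpha$. So ``$\beta<\alpha$ and $\varphi\in\Pos^{K^\beta}$'' is an $\alpha$-simple relation of $\beta$ and $\varphi$.

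For each $s\in K^\alpha$, the set $u_s\cup\{s\}$ lies in some $K^\beta$ with $\beta<\alpha$. For $\varphi\in\bL(K^\beta)$, we have $q\leq\varphi$ iff $q^{K^\beta}\wedge\neg\varphi$ is not positive. Together with (2), this defines $\Frc^{K^\alpha}$. Apply 3.3 and 3.5.

\textbf{Successor steps.} We pass from $K$ to $K'$, where $(K,K')$ is $(K^\alpha,L^\alpha)$ or $(L^\alpha,K^{\alpha+1})$, and $\Pos^K$ is $\alpha$-simple. In each case we describe \emph{blocks} $(Y,Z)$ that satisfy the assumptions of 1.9, such that the sets $Z$ partition $K'\setminus K$. Let $\Blk_J$ be the union of $\Pos^K_J$ and the laws in $\nn_J$ of the sets $Y\cup Z$. We first show that $\Blk$ is $\alpha$-simple.

\emph{Case 1: $(K,K')=(K^\alpha,L^\alpha)$.} The blocks are $Y_i=K\cap(M\cup C_i)$ and $Z_i=(K'\setminus K)\cap C_i$, for $i\in J$. If a point $r$ of another component is below $s\in Z_i$, then $r<t<s$ for some $t\in M\cap K'\subseteq K$, and so $r\in K$. Hence $K\cup Z_i$ is an initial segment. Also $u_s\subseteq Y_i\cup Z_i$ for $s\in Z_i$.

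Let $(c,J_0)$ witness that $\Pos^K$ is $\alpha$-simple, and let $J\supseteq J_0\cup\{i\}$. The moves $(J,\mathrm{id},I)$ show that $Y_i$ has the same law in $\nn_J$ and $\nn_I$. By 1.9(B), so does $Y_i\cup Z_i$.

Refine $c$ by recording, for $\bar a\in{}^\mu C_i$, which formulas of $\bL(M\sqcup\mu)$ belong to the law of $Y_i\cup Z_i$ in $\nn_I$ after $\bar a$ is substituted. This takes at most $2^\mu$ further colours, and the resulting frame respects $\Blk$.

\emph{Case 2: $(K,K')=(L^\alpha,K^{\alpha+1})$.} The only block is $(u_t,\{t\})$, where $t=t_\alpha$. Let $F_0$ be a frame of size $<\Theta_\alpha$ that respects $\Pos^K$ and membership in $u_t$. Obtain $F_{k+1}$ from $F_k$ by 3.2. An $F_k$-move $(J,f,J')$ induces an isomorphism
\[
\bB_J[u_t\cap\dom f]\longrightarrow\bB_{J'}[u_t\cap\ran f].
\]
By induction on $k$, it is $k$-elementary between $\bB_J[u_t]$ and $\bB_{J'}[u_t]$. It preserves $\eta_{\bar w_t}$, because $\bar w_t$ lies in $M$. If $n$ witnesses the locality of $\dd_t$, then $F_n$ respects $\Blk$, by 1.8(B).

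\emph{End of both cases.} Condition (2) can be expressed using $\Blk$. For $\varphi\in\bL(K)$, we have $q\leq\varphi$ iff $q^K\leq\varphi$. For a block $(Y,Z)$ and $\varphi\in\bL(Y\cup Z)$,
\begin{align*}
q\leq\varphi&\iff q^K\wedge q^Z\leq\varphi\\
&\iff\text{there is }\psi\in\bL(Y)\text{ with }q^K\leq\psi\text{ and }\psi\wedge q^Z\leq\varphi.
\end{align*}
The first equivalence is 1.8(A). For the second, take $\psi=-\pi_{\bB[K]}(q^Z-\varphi)$, which lies in $\bB[Y]$ by 1.9(A). So $\Frc^{K'}$ is definable from $\Blk$. By 3.3 and 3.5, $\Pos^{K'}$ is $\alpha$-simple. $\square$

\textbf{Proof of 2.3:} Take a frame $(c,J_0)$ of size $<\Theta_\gamma$ that respects $\Pos^{L^\gamma}$. For $J\supseteq J_0$, the moves $(J,\mathrm{id},I)$ show that $L_J$ has the same law in $\nn_J$ and $\nn_I$. $\square$

\section*{4. Arbitrary definitions and finite support}

In this section $\lambda=\aleph_0$, all algebras are ccc, and $\PP$ is an arbitrary set of definitions. Fix $\mu=\mu^{\aleph_1}$ above $X$ and all the $\ell_\dd$. A chain of algebras is \emph{continuous} if at each limit the union of the earlier algebras is dense. Such chains correspond to finite support iterations.

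\subsection*{Strong subalgebras}

\textbf{Definition 4.1:} A forcing is \emph{productively ccc} if its product with every ccc forcing is ccc. A subalgebra $\bA\lessdot\bB$ is \emph{strong}, written $\bA\leq_s\bB$, if $\bA$ forces $\bB/\dot G$ to be productively ccc. An embedding is strong if its range is.

For $\bA\lessdot\bB,\bE$, let $\bB\otimes_\bA\bE$ be the set of pairs $(b,e)$ with $\pi_\bA(b)\wedge\pi_\bA(e)\neq0$, ordered coordinatewise. It is equivalent to $\bA*(\bB/\dot G\times\bE/\dot G)$.

\textbf{Observation 4.2:} A) A productively ccc forcing remains so in ccc extensions. The property is preserved by subalgebras and by finite support iterations and products.

B) $\leq_s$ is transitive. If $\bA\lessdot\bB\lessdot\bC$ and $\bA\leq_s\bC$, then $\bA\leq_s\bB$.

C) For $\bA\lessdot\bB$, each of the following is equivalent to $\bA\leq_s\bB$:

1. $\bB\otimes_\bA\bE$ is ccc for every algebra $\bE\gtrdot\bA$.

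2. $\bB*\dot\bT$ is ccc for every $\bA$-name $\dot\bT$ for a ccc forcing on a subset of $\omega_1$.

3. $\bA\leq_s\langle\bA\cup S\rangle$ for every $S\subseteq\bB$ of size $\leq\aleph_1$.

\textbf{Proof:} If $\bQ$ is productively ccc and $\mathbb S*\dot\bT$ is ccc, then $\bQ\times(\mathbb S*\dot\bT)$ is ccc. This is the first assertion of (A). It follows that the product of a ccc forcing with a finite support iteration of productively ccc forcings is a finite support iteration of ccc forcings. The rest of (A), and (B), follow. In (C), clause (1) restates the definition. For (2) and (3), note that a failure of the ccc involves only $\aleph_1$ conditions, which we may close under witnesses to compatibility. $\square$

\textbf{Claim 4.3:} Let $\bB\in\mathcal N\prec H(\theta)$, where $\theta$ is large and $\mathcal N$ is closed under $\omega_1$-sequences. Then $\bB\cap\mathcal N\leq_s\bB$. In particular, each small subset of $\bB$ lies in a small strong subalgebra.

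\textbf{Proof:} $\bA=\bB\cap\mathcal N$ is closed under countable joins, so it is a subalgebra by the ccc. Suppose that $((b_\xi,e_\xi):\xi<\omega_1)$ is an antichain in $\bB\otimes_\bA\bE$, and put $a_{\xi\zeta}=\pi_\bA(e_\xi\wedge e_\zeta)$. Then
\[
b_\xi\wedge b_\zeta\wedge a_{\xi\zeta}\neq0\iff\xi=\zeta.
\]
The matrix $(a_{\xi\zeta})$ belongs to $\mathcal N$. By elementarity, some sequence $(b'_\xi)$ from $\bA$ satisfies the same equivalences. Then $(b'_\xi\wedge e_\xi:\xi<\omega_1)$ is an antichain in $\bE$, which is impossible. $\square$

\textbf{Claim 4.4:} Let $(\bA_n)_{n<\omega}$ and $(\bC_n)_{n<\omega}$ be increasing chains, with $\bA_n\leq_s\bC_n$ and $\pi_{\bC_n}[\bA_m]\subseteq\bA_n$ for $n\leq m$. Let $\bC$ be the completion of $\bigcup_n\bC_n$. Then $\bigcup_n\bA_n$ is dense in the subalgebra $\bA$ that it generates, and $\bA\leq_s\bC$.

\textbf{Proof:} For $c\in\bC_n$ and $a\in\bA_m$ with $m\geq n$,
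\[
c\wedge a=0\iff c\wedge\pi_{\bC_n}(a)=0\iff\pi_{\bA_n}(c)\wedge\pi_{\bC_n}(a)=0\iff\pi_{\bA_n}(c)\wedge a=0.
\]
So maximal antichains of $\bigcup_m\bA_m$ are maximal in $\bC$. This gives the density, and also $\pi_\bA(c)=\pi_{\bA_n}(c)$. An uncountable antichain in $\bC\otimes_\bA\bE$ can be refined and thinned out so that all its first coordinates lie in one $\bC_n$. By the last equality it is then an antichain in $\bC_n\otimes_{\bA_n}\bE$, contradicting $\bA_n\leq_s\bC_n$. $\square$

\textbf{Definition 4.5:} Let $\chi\geq\mu+|\bB|$ and $\chi_i=\beth_{i+1}(\chi)$. Define a continuous chain $(\bU_i:i\leq\mu^+)$ with $\bU_0=\bB$. To obtain $\bU_{i+1}$, force over $V^{\bU_i}$ with the finite support product of all productively ccc forcings whose underlying set is an ordinal $\leq\chi_i$. We write $\bU^\chi_i(\bB)$ for $\bU_i$, and $\bU^\chi(\bB)$ for $\bU_{\mu^+}$.

By induction, $|\bU_i|\leq\chi_i$ and $\bU_i\leq_s\bU_j$ for $i\leq j$.

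\textbf{Claim 4.6:} Let $i<\mu^+$ and $|\bB|,|\bB'|\leq\chi$.

A) If $\bA\leq_s\bE$ and $|\bE|\leq\chi_i$, then every strong embedding $e:\bA\to\bU_i$ extends to a strong embedding $e^+:\bE\to\bU_{i+1}$ with $\pi_{\bU_i}\circ e^+=e\circ\pi_\bA$.

B) Every isomorphism between strong subalgebras of $\bU^\chi_i(\bB)$ and $\bU^\chi_i(\bB')$ extends to an isomorphism $\bU^\chi(\bB)\to\bU^\chi(\bB')$.

\textbf{Proof:} A) Identify $\bA$ with its image. In $V^{\bU_i}$, the quotient $\bE/\dot G_\bA$ is still productively ccc, so it is isomorphic to a factor of the next iterand. Hence $\bU_i\otimes_\bA\bE$ embeds strongly into $\bU_{i+1}$ over $\bU_i$. Since $\bA\leq_s\bU_i$, the algebra $\bE$ is strong in $\bU_i\otimes_\bA\bE$. The identity for projections holds in this amalgam.

B) For $j\geq i$ we build increasing isomorphisms $f_j$ between strong subalgebras of $\bU^\chi_j(\bB)$ and $\bU^\chi_j(\bB')$. By (A), we can arrange that $f_{j+1}$ has domain $\bU^\chi_j(\bB)$ when $j$ is even, and range $\bU^\chi_j(\bB')$ when $j$ is odd. At a limit $j\leq\mu^+$, the union of the earlier maps has dense domain and range. So it extends to an isomorphism $\bU^\chi_j(\bB)\to\bU^\chi_j(\bB')$. $\square$

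\subsection*{All ccc definitions, along well-orders}

Assume here that $\ell_\dd=0$ for all $\dd\in\PP$, and that $\PP$ contains the trivial definition. We shall follow a subsequence of the generics by a chain of small strong subalgebras. The iterands that the subsequence skips could destroy strongness. The next notion prevents this.

\textbf{Definition 4.7:} An extension $\bB\lessdot\bC$ is \emph{normal} if every automorphism of $\bB$ extends to an automorphism of $\bC$. An algebra is \emph{closed} if it is strong in each of its normal extensions.

Normality is transitive. In a continuous chain with normal steps, each algebra is normal over all earlier ones. If $\dot\bQ$ is defined in $V^\bB$ with parameters from $V$, then $\bB*\dot\bQ$ is normal over $\bB$. This applies to $\bU^\chi(\bB)$, and also to $\bB*\dot\bQ_\dd$, where the extended automorphisms can be taken to fix $\eta$.

\textbf{Claim 4.8:} Every algebra has a closed normal extension.

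\textbf{Proof:} Build a continuous chain with normal steps, in $\omega_2$ rounds. At the start of a round, list the names $\dot\bT$, over the current algebra, for partial orders on subsets of $\omega_1$. Treat them in turn. If the algebra reached so far has a normal extension $\bE$ such that $\bE*\dot\bT$ is not ccc, pass to such an $\bE$.

Let $\bC$ be the limit. Suppose that $\bC'$ is normal over $\bC$ and that $\bC'*\dot\bT$ is not ccc, where $\dot\bT$ is a $\bC$-name for a partial order on a subset of $\omega_1$. This name is determined by $\aleph_1$ elements of $\bC$, so it was treated in some round. At that moment $\bC'$ was a candidate for $\bE$. Hence $\bC*\dot\bT$ is already not ccc. By 4.2(C), $\bC\leq_s\bC'$. $\square$

\textbf{Claim 4.9:} To each small algebra $\bA$, taken from a fixed set of representatives, and each $\dd\in\PP$, we can assign a small algebra $\Phi_\dd(\bA)\gtrdot\bA$ with a distinguished $X$-name so that the following holds. For every algebra $\bB$ and $\dd\in\PP$ there are
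\[
\bB\lessdot\bK\lessdot\bK*\dot\bQ_\dd\lessdot\bC
\]
such that:

1. $\bC$ is closed, and is normal over $\bB$.

2. For every $\bA$, every strong embedding $e:\bA\to\bB$ extends to a strong embedding $e':\Phi_\dd(\bA)\to\bC$ that sends the distinguished name to $\eta$ and satisfies $\pi_\bB\circ e'=e\circ\pi_\bA$.

\textbf{Proof:} Up to isomorphism there is only a set of possible assignments $\Phi$. So it suffices to find, for each $\chi\geq\mu$, one that works for all $\bB$ of size $\leq\chi$. Fix $\chi$ and $\dd$.

For each algebra $\bK$ of the form $\bU^\chi(\bB)$, choose a closed normal extension $\bK^\dd$ of $\bK*\dot\bQ_\dd$. Make this choice once for each isomorphism type of $\bK$. By normality, every isomorphism $\bK_1\to\bK_2$ then extends to an isomorphism $\bK_1^\dd\to\bK_2^\dd$ that preserves $\eta$.

For small $\bA$, put $\bK_\bA=\bU^\chi(\bA)$. Take a small $\mathcal N$ as in 4.3 that contains $\bK_\bA$, $\bK_\bA^\dd$, all elements of $\bA$ and all values of $\eta$. Put
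\[
\bA^+=\bK_\bA\cap\mathcal N\leq_s\bK_\bA,\qquad\Phi_\dd(\bA)=\bK_\bA^\dd\cap\mathcal N\leq_s\bK_\bA^\dd,
\]
with distinguished name $\eta$. Then $\bA\leq_s\bA^+$, and $\pi_{\bK_\bA}$ maps $\Phi_\dd(\bA)$ into $\bA^+$. Being small, $\bA^+$ is a strong subalgebra of $\bU^\chi_i(\bA)$ for all large enough $i<\mu^+$.

Given $\bB$, let $\bK=\bU^\chi(\bB)$ and $\bC=\bK^\dd$. Then (1) holds. Let $e:\bA\to\bB$ be strong. By 4.6(A), it extends to a strong $e^+:\bA^+\to\bU^\chi_1(\bB)$ with $\pi_\bB\circ e^+=e\circ\pi_\bA$. By 4.6(B), $e^+$ extends to an isomorphism $\bK_\bA\to\bK$, and hence to an isomorphism $h:\bK_\bA^\dd\to\bC$ that preserves $\eta$. The restriction $e'$ of $h$ to $\Phi_\dd(\bA)$ is strong, and for $a$ in its domain,
\[
\pi_\bB(h(a))=\pi_\bB(\pi_\bK(h(a)))=\pi_\bB(e^+(\pi_{\bK_\bA}(a)))=e(\pi_\bA(a)).\quad\square
\]

\textbf{Conclusion 4.10:} Theorem C(A) holds.

\textbf{Proof:} Fix $\Phi$ as in 4.9. Given $(\dd_\alpha:\alpha<\gamma)$, build a continuous chain $(\bC_\xi:\xi\leq2\cdot\gamma)$, with $\bC_0$ trivial, by applying 4.9 at every step. At step $2\alpha$ use the trivial definition. At step $2\alpha+1$ use $\dd_\alpha$, and call the generic $\eta_\alpha$. Let the corrected algebra be $\langle\eta_\alpha:\alpha<\gamma\rangle$. Clause 1.10(b) holds by construction.

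For 1.10(a), it suffices to show that the law of $(\eta_{\alpha_i}:i<\beta)$, for an increasing sequence of indices, depends only on the sequence $(\dd_{\alpha_i}:i<\beta)$. Formulas are countable, so we may assume that $\beta<\omega_1$.

From this sequence of definitions alone, construct a continuous chain of small algebras $(\bA_\zeta:\zeta\leq2\beta)$, identifying each with its representative. Let $\bA_0$ be trivial, and let $\bA_{\zeta+1}=\Phi_\dd(\bA_\zeta)$, where $\dd$ is trivial for $\zeta=2i$ and is $\dd_{\alpha_i}$ for $\zeta=2i+1$. Put
\[
\xi_{2i}=2\cdot\sup_{j<i}(\alpha_j+1),\qquad\xi_{2i+1}=2\alpha_i+1.
\]
The sequence $(\xi_\zeta:\zeta\leq2\beta)$ is increasing and continuous, and it starts at $0$. The definition used at step $\xi_\zeta$ of the large chain is the one used at step $\zeta$ of the small chain. We construct increasing strong embeddings $e_\zeta:\bA_\zeta\to\bC_{\xi_\zeta}$ such that
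\[
\pi_{\bC_{\xi_\epsilon}}\circ e_\zeta=e_\epsilon\circ\pi_{\bA_\epsilon}\qquad(\epsilon<\zeta).\tag{3}
\]
The map $e_0$ is trivial. Given $e_\zeta$, Claim 4.9 yields a strong embedding $e_{\zeta+1}$ into $\bC_{\xi_\zeta+1}$ that satisfies (3). This algebra is closed, and $\bC_{\xi_{\zeta+1}}$ is normal over it. So $e_{\zeta+1}$ is also strong as a map into $\bC_{\xi_{\zeta+1}}$.

A limit $\zeta$ has countable cofinality. By (3) and 4.4, the union of the earlier maps extends to a strong embedding $e_\zeta$. Identity (3) holds on a dense set, and hence everywhere, because both sides preserve joins.

Finally, $e_{2\beta}$ sends the distinguished name of $\bA_{2i+2}$ to $\eta_{\alpha_i}$. So the law in question is computed in $\bA_{2\beta}$. $\square$

\subsection*{Productively ccc definitions, along all templates}

\textbf{Conclusion 4.11:} Theorem C(B) holds.

\textbf{Proof:} We replace each definition by a local rule. For $\chi\geq\mu+|\bB|$ let
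\[
\dd^\chi(\bB,\bar z)=\langle\bB,\eta\rangle\lessdot\dd(\bU^\chi(\bB),\bar z).
\]
Suppose that $\bA\leq_s\bB$ and $\bar z$ lies in $\bA$. By 4.6(B), $\bU^\chi(\bA)$ and $\bU^\chi(\bB)$ are isomorphic over $\bA$. Therefore
\[
\text{the subalgebra }\langle\bA,\eta\rangle\text{ of }\dd^\chi(\bB,\bar z)\text{ is }\dd^\chi(\bA,\bar z).\tag{4}
\]
Up to isomorphism, there is only a set of possibilities for the restriction of $(\dd^\chi:\dd\in\PP)$ to small algebras. Fix a proper class $\mathcal X$ of cardinals on which this restriction is constant. Let $\dd^*(\bB,\bar z)=\dd^\chi(\bB,\bar z)$ for the least $\chi\in\mathcal X$ with $\chi\geq\mu+|\bB|$.

We check that $\dd^*$ is local, with $n=2$. Let $f$ be $2$-elementary between $\bB$ and $\bB'$, with $\bar z$ in its domain. By 4.3, it extends to a $1$-elementary $g:\bA\to\bA'$ with $\bA\leq_s\bB$. Every small algebra between $\bA'$ and $\bB'$ is isomorphic, by an extension of $g^{-1}$, to a subalgebra of $\bB$. So $\bA'\leq_s\bB'$, by 4.2(B) and (C). By (4) and the choice of $\mathcal X$, the map $g$ extends to an isomorphism $\langle\bA,\eta\rangle\to\langle\bA',\eta\rangle$ preserving $\eta$, as required.

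Since the definitions yield productively ccc forcings, $\bB\leq_s\dd^*(\bB,\bar z)$. Given a template of the rules $\dd^*$, list its points in a well-order that extends the partial order. By 1.8(B) and 4.2(A), this presents its iteration as a finite support iteration of ccc forcings. So $\{\dd^*:\dd\in\PP\}$ is iterable, and it has a correction by 2.6. This is also a correction for $\PP$: in 1.10(b), replace $\bC$ by the corresponding $\bU^\chi(\bC)$. $\square$

\section*{5. A definition that cannot be corrected}

Assume that $\lambda=\lambda^{<\lambda}>\aleph_0$. Eventual domination $<^*$ on ${}^\lambda\lambda$ is then well-founded. Let $\rk$ be its rank function. Our forcing adds a dominating function, and uses almost disjoint coding [JeSo] to record what the constructible universe says about ranks.

\textbf{Definition 5.1:} In an extension that changes ${}^{<\lambda}\lambda$, let $\bQ$ be trivial. Otherwise, let $\Theta$ be the least ordinal above $\lambda^+$ and all ranks such that $\mathbf L_\Theta\models\mathrm{ZF}^-$. Let $(h_k:k<\omega)$ list the functions definable without parameters in $\mathbf L_\Theta$, following a fixed list of formulas. Code finite tuples by members of ${}^\lambda\lambda$, using a fixed pointwise pairing. Let $Z$ be the set of codes $\langle k,f_1,\dots,f_n,g\rangle$ such that $g$ codes a well-ordering of a subset of $\lambda$ of type $h_k(\rk f_1,\dots,\rk f_n)$.

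A condition in $\bQ$ is a tuple $(\sigma,f,a,F)$, where $\sigma\in{}^{<\lambda}\lambda$, $f\in{}^\lambda\lambda$, $a$ is a partial function from ${}^{<\lambda}\lambda$ to $2$ of size $<\lambda$, and $F\in[Z]^{<\lambda}$. Its trunk is $(\sigma,a)$. We let $(\sigma',f',a',F')\leq(\sigma,f,a,F)$ if:

1. $\sigma'\supseteq\sigma$, $f'\geq f$ pointwise, $a'\supseteq a$ and $F'\supseteq F$.

2. $\sigma'(\epsilon)\geq f(\epsilon)$ for $\epsilon\in\dom\sigma'\setminus\dom\sigma$.

3. $a'(z\rest\epsilon)=0$ whenever $z\in F$ and $z\rest\epsilon\in\dom a'\setminus\dom a$.

The generic $\eta$ codes the union $(f_G,a_G)$ of the trunks in the generic filter.

This defines $\bQ$ in $\mathbf L(H(\lambda^+))$, and $\eta$ determines the generic filter. Let $N$ be the model in which $\bQ$ is computed. By density, $f_G$ dominates ${}^\lambda\lambda\cap N$, and for $z\in{}^\lambda\lambda\cap N$,
\[
z\in Z\iff a_G(z\rest\epsilon)=0\text{ for all large enough }\epsilon<\lambda.\tag{5}
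\]

\textbf{Claim 5.2:} All iterations of this definition along templates are $(<\lambda)$-strategically complete and $\lambda^+$-c.c.

\textbf{Proof:} In $\bQ$, a descending sequence of length $<\lambda$ has a canonical lower bound, whose trunk is the union of the trunks. Two conditions with the same trunk are compatible.

Argue by induction on the rank of the template, using the dense set of conditions whose coordinates name members of $\bQ$. This set is $(<\lambda)$-closed: at each coordinate, take the name for the canonical bound if the sequence there is descending, and for the trivial condition otherwise.

Given $p_0$, choose $p_{n+1}\leq p_n$ that decides the trunks of all coordinates of $p_n$. The canonical bound $p$ decides its own trunks, and so $p\rest L_{<s}$ decides the trunk of $p(s)$. Among $\lambda^+$ such conditions, the $\Delta$-system lemma gives two with the same trunks on their common support. These have a common extension, defined coordinatewise. $\square$

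\textbf{Conclusion 5.3:} Theorem D holds.

\textbf{Proof:} Suppose that there is a strategically complete correction. Consider the template on the ordinal $\lambda^++1$ with full memory. Let $t=\lambda^+$ be its last point, and write $\eta_\alpha=(f_\alpha,a_\alpha)$. By 1.10(b), the sequence $(f_\alpha:\alpha<\lambda^+)$ is forced to be $<^*$-increasing.

For $\xi<\lambda^+$, fix $g_\xi\in V$ that codes a well-ordering of type $\xi$. For $h_k$ of arity $n$ and $\alpha_1<\dots<\alpha_n<\lambda^+$, let $b(k,\bar\alpha,\xi)$ be the truth value of
\[
\text{``}a_t\text{ is eventually }0\text{ along }\langle k,f_{\alpha_1},\dots,f_{\alpha_n},g_\xi\rangle\text{''}.
\]
This is the value of a formula in $\eta_{\alpha_1},\dots,\eta_{\alpha_n},\eta_t$. So by 1.10(a), the set $\Xi_k=\{\xi:b(k,\bar\alpha,\xi)\neq0\}$ does not depend on $\bar\alpha$.

Let $\bC$ witness 1.10(b) for $t$. By (5), the image of $b(k,\bar\alpha,\xi)$ in $\bC*\dot\bQ$ is the truth value of
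\[
V^\bC\models h_k(\rk f_{\alpha_1},\dots,\rk f_{\alpha_n})=\xi.
\]
For different $\xi$ these values are disjoint, so $|\Xi_k|\leq\lambda$.

Work in $V^\bC$, and let $H$ be the Skolem hull of $\{\rk f_\alpha:\alpha<\lambda^+\}$ in $\mathbf L_\Theta$. The ranks are distinct, so $|H|=\lambda^+$. On the other hand, $H\cap\lambda^+\subseteq\bigcup_k\Xi_k$ has size at most $\lambda$. The inverse of the transitive collapse of $H$ is therefore an elementary embedding $\mathbf L_\beta\to\mathbf L_\Theta$ with critical point below $|\beta|$. By Kunen's theorem [Ka, Theorem 21.1], such an embedding implies that $0^\sharp$ exists. Set forcing cannot add $0^\sharp$, so it exists in $V$, a contradiction. $\square$

Two other features of Theorem B cannot be improved.

\textbf{Observation 5.4:} A) Well-foundedness cannot be dropped. For uncountable $\lambda$, a strategically complete correction of $\lambda$-Hechler forcing along a descending $\omega$-sequence, with full memory, would add a $<^*$-descending sequence.

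B) In 1.10(b) we cannot demand $\bC=\bB^{cr}_\mm[u_t]$, even for an absolute $\sigma$-centered definition. Consider the pairs $(\sigma,F)$, where $\sigma\in{}^{<\omega}\omega$ and $F$ is a finite subset of ${}^\omega\omega\setminus V$, ordered as in Hechler forcing. In $V$ this is Cohen forcing. In an extension with a new real, its generic dominates $V$. Under that demand, a two-point chain with full memory would have $\eta_0$ Cohen and $\eta_1$ dominating over $V$, contradicting 1.10(a).

We do not know whether Theorem C(A) extends to generic parameters or to partial orders without productivity, or whether the assumption on $0^\sharp$ can be removed from Theorem D.

\section*{References}

[FeVa] Solomon Feferman and Robert Vaught, The first order properties of products of algebraic systems, Fund. Math. 47 (1959), 57--103.

[Ha] Joel David Hamkins, A simple maximality principle, J. Symbolic Logic 68 (2003), 527--550.

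[HwSh:1204] Haim Horowitz and Saharon Shelah, Abstract corrected iterations, arXiv:2302.08581.

[JeSo] Ronald Jensen and Robert Solovay, Some applications of almost disjoint sets, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

[JuSh:292] Haim Judah and Saharon Shelah, Souslin forcing, J. Symbolic Logic 53 (1988), 1188--1207.

[Ka] Akihiro Kanamori, The Higher Infinite, second edition, Springer, 2003.

[Sh:176] Saharon Shelah, Can you take Solovay's inaccessible away?, Israel J. Math. 48 (1984), 1--47.

[Sh:945] Saharon Shelah, On $\mathrm{CON}(\mathfrak d_\lambda>\mathrm{cov}_\lambda(\mathrm{meagre}))$, Trans. Amer. Math. Soc. 373 (2020), 5351--5369.

[Sh:1126] Saharon Shelah, Corrected iteration, arXiv:2108.03672.

[Sh:1257] Saharon Shelah, Homogeneous forcing, arXiv:2603.17949.

\end{document}
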